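# Rigorous Bounds on the Spin Polarization of the Electron Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the magnetic stability of the three-dimensional electron gas by a variational argument that requires no ansatz for the ground state. We prove that, in the thermodynamic limit, the ground state is not fully polarized for $r_s<\frac4{25}(9\pi/2)^{4/3}=5.469\ldots$ This range contains the point $r_s=5.450$ of Bloch's transition, and throughout it we obtain explicit bounds on partial polarization. At any density, a fully polarized ground state, fluid or crystalline, has a kinetic energy of at most $\frac34r_s^{-3/2}$ hartree per electron.

---

In 1929 Bloch [1] found that exchange drives an electron gas of plane waves from zero to full spin polarization at $r_s=5.450$. The fate of this transition in the correlated gas has been debated since Wigner [2]. Quantum Monte Carlo calculations first moved it to much lower density [3]. Ortiz, Harris and Ballone [4] then found a continuous onset, with a partially polarized liquid around $r_s=30$ and a ferromagnetic crystal beyond $r_s\approx65$. Better trial functions shifted the onset to $r_s\approx50$ [5] and later removed the ferromagnetic liquid altogether [6,7]. In the most recent study the paramagnet freezes into an antiferromagnetic crystal at $r_s\approx100$ [8]. Each of these conclusions depends on a class of trial states and on an extrapolation in system size.

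Here we ask what can be proved about the magnetic phase diagram at a given finite density. We derive an exact inequality for the spin-resolved momentum distribution, valid for every phase, density and system size. Combined with the Pauli principle, it excludes saturated ferromagnetism for

$$
r_s<r_*=\frac4{25}\left(\frac{9\pi}{2}\right)^{4/3}=5.469\ldots
$$

and limits the partial polarization at each such density. The range is far smaller than that explored by simulation. To our knowledge, however, this is the first proof that the exact gas is not a saturated ferromagnet at or above Bloch's density.

We consider $N$ electrons in a periodic cube of volume $\Omega=L^3$, at density $\rho=N/\Omega=3/(4\pi r_s^3)$. In Hartree units,

$$
H=T+V,\qquad T=\sum_j\frac{\mathbf p_j^2}{2},\qquad V=\sum_{i<j}v(\mathbf x_i-\mathbf x_j)+\frac N2v_M . \tag{1}
$$

Here $v$ is the periodic, zero-mean solution of $-\Delta v=4\pi(\delta_{\rm per}-1/\Omega)$, and $v_M=\lim_{\mathbf x\to0}[v(\mathbf x)-1/|\mathbf x|]$. Let $E_0$ be the lowest eigenvalue over all spin states.

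Throughout, $\Psi$ is a normalized antisymmetric state with definite numbers $N_\uparrow\ge N_\downarrow$ and finite energy $E_0+N\delta$. Its polarization is $\zeta=(N_\uparrow-N_\downarrow)/N$, its kinetic energy per electron is $t=t_\uparrow+t_\downarrow$, and its plane-wave occupations are $0\le n_\sigma(\mathbf k)\le1$. Every ground multiplet of spin $S$ contains such a state with $\delta=0$ and $\zeta=2S/N$. We also write

$$
\omega=r_s^{-3/2},\qquad k_F=\frac{(9\pi/2)^{1/3}}{r_s},\qquad \eta=\sqrt{\frac{r_s}{r_*}}=\frac{5\omega}{2k_F^2}.
$$

Thus $\omega$ is the Einstein frequency of an electron in the background, and $k_F$ is the Fermi momentum of the fully polarized gas.

Few rigorous results bear on $\zeta$. Bloch's transition has been proved within translation-invariant Hartree–Fock theory [9]. For the exact gas, the high-density expansions of Refs. [10,11] are asymptotic and give no usable numerical range of $r_s$.

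An explicit range does follow from the Lieb–Narnhofer bound $V\ge-0.9N/r_s$ [12,13]. The unpolarized Fermi sea has bulk energy $t_P-0.45817/r_s$ per electron, where $t_P=\frac3{10}(9\pi/4)^{2/3}r_s^{-2}\simeq1.10495\,r_s^{-2}$. Hence, when $N\to\infty$ and $\delta\to0$,

$$
t\le t_P\,(1+0.4\,r_s). \tag{2}
$$

The Pauli principle gives $t_{\uparrow,\downarrow}\ge\frac12t_P(1\pm\zeta)^{5/3}$, so Eq. (2) excludes $\zeta=1$ for $r_s<1.468$. We know of no better explicit range in the literature.

To go further we avoid estimating the total energy. We start from the unknown state $\Psi$ and deform it into

$$
\Phi=U_2U_1\Psi,\qquad 
U_1=\exp\Big(-\frac i2\sum_j\sigma_j^x\,\mathbf R\cdot\mathbf p_j\Big),\qquad
U_2=\exp\Big(i\sum_j\sigma_j^y\,\mathbf q\cdot\mathbf x_j\Big), \tag{3}
$$

with $\mathbf R\in\mathbb R^3$ and $\mathbf q\in(2\pi/L)\mathbb Z^3$. Both unitaries preserve antisymmetry, periodicity and finiteness of the energy. The first displaces the two $\sigma^x$ components in opposite directions, which sets up a spin current. The second winds the spins into a spiral that draws energy from this current.

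The kinetic energy of $\Phi$ can be computed exactly. The operator $U_1$ commutes with the momenta, and

$$
U_2^\dagger\mathbf p_jU_2=\mathbf p_j+\sigma_j^y\mathbf q,\qquad
U_1^\dagger\sigma_j^yU_1=\sigma_j^y\cos(\mathbf R\cdot\mathbf p_j)-\sigma_j^z\sin(\mathbf R\cdot\mathbf p_j).
$$

The cosine term changes $S_z$, so its expectation in $\Psi$ vanishes. Therefore

$$
\frac{\langle T\rangle_\Phi-\langle T\rangle_\Psi}{N}=\frac{q^2}{2}+\mathbf q\cdot\nabla\Gamma(\mathbf R),\qquad
\Gamma(\mathbf R)=\frac1N\sum_{\mathbf k}\big[n_\uparrow(\mathbf k)-n_\downarrow(\mathbf k)\big]\cos\mathbf k\cdot\mathbf R .
$$

For each $\mathbf R$ we take $\mathbf q$ to be an allowed vector nearest to $-\nabla\Gamma(\mathbf R)$. Then $|\mathbf q+\nabla\Gamma|^2\le3\pi^2/L^2$, and

$$
\frac{\langle T\rangle_\Phi-\langle T\rangle_\Psi}{N}\le-\frac12|\nabla\Gamma(\mathbf R)|^2+\frac{3\pi^2}{2L^2}. \tag{4}
$$

The potential energy can be bounded without knowing the pair correlations. It is unchanged by $U_2$, while $U_1$ replaces $\mathbf x_j$ by $\mathbf x_j+\frac12\sigma_j^x\mathbf R$. In the basis in which all $\sigma_j^x$ are diagonal, a pair of equal spins keeps its separation. The separation of a pair of opposite spins is shifted by $\pm\mathbf R$.

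The function $v(\mathbf x)-2\pi|\mathbf x|^2/(3\Omega)$ has Laplacian $-4\pi\delta_{\rm per}\le0$ on $\mathbb R^3$. Its mean over a sphere is therefore at most its value at the center. With a bar denoting the average over directions at fixed $|\mathbf R|=r$, we obtain a periodic form of Newton's theorem:

$$
\overline{v(\mathbf x+\mathbf R)}-v(\mathbf x)\le\frac{2\pi r^2}{3\Omega}. \tag{5}
$$

Every spin configuration contains at most $N^2/4$ opposite pairs, so

$$
\frac{\overline{\langle V\rangle_\Phi}-\langle V\rangle_\Psi}{N}\le\frac{\pi\rho\,r^2}{6}=\frac{\omega^2r^2}{8}. \tag{6}
$$

We now add Eq. (6) to the directional average of Eq. (4) and use $\langle H\rangle_\Phi\ge E_0$. Let

$$
\gamma(r)=\overline{\Gamma(\mathbf R)}=\frac1N\sum_{\mathbf k}\big[n_\uparrow(\mathbf k)-n_\downarrow(\mathbf k)\big]\frac{\sin kr}{kr}
$$

be the spherically averaged spin part of the one-body density matrix, so that $\gamma(0)=\zeta$. Since $\gamma'(r)^2\le\overline{|\nabla\Gamma|^2}$, we have proved that *for every $N$, $r_s$, $\Psi$ and $r\ge0$,*

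$$
\boxed{\;\gamma'(r)^2\le\frac{\omega^2r^2}{4}+2\delta+\frac{3\pi^2}{L^2}.\;} \tag{7}
$$

No homogeneity, crystalline order or nodal structure has been assumed. Taking the square root, integrating from $0$ to $r$, and setting $\varphi(u)=1-\sin u/u$, we find

$$
\frac1N\sum_{\mathbf k}\big[n_\uparrow(\mathbf k)-n_\downarrow(\mathbf k)\big]\varphi(kr)\le\frac{\omega r^2}{4}+r\sqrt{2\delta+\frac{3\pi^2}{L^2}} . \tag{8}
$$

The thermodynamic limit needs no extrapolation. We let $N\to\infty$ at fixed $r_s$ and $r$, along any subsequence on which $\zeta$ and the energies per electron converge. All bounds below on limiting quantities hold for every such subsequence. We use the elementary estimates

$$
0\le\varphi(u)\le1.22,\qquad \frac{u^2}{6}-\frac{u^4}{120}\le\varphi(u)\le\frac{u^2}{6}.
$$

Let $k_\uparrow=k_F[(1+\zeta)/2]^{1/3}$, and suppose that $z=k_\uparrow r\le\sqrt7$. The function $\sin u/u$ decreases on $[0,\pi]$, is at most $1/2\pi<0.16$ for $u\ge\pi$, and exceeds $0.17$ at $u=\sqrt7$. Hence $\varphi(kr)-\varphi(z)$ is nonpositive for $k<k_\uparrow$ and nonnegative for $k>k_\uparrow$. Because $0\le n_\uparrow\le1$,

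$$
\sum_{\mathbf k}n_\uparrow(\mathbf k)\varphi(kr)\ge N_\uparrow\varphi(z)+\sum_{k<k_\uparrow}\big[\varphi(kr)-\varphi(z)\big].
$$

The last term is a Riemann sum. In the limit,

$$
\frac1{N_\uparrow}\sum_{\mathbf k}n_\uparrow(\mathbf k)\varphi(kr)\ge3\int_0^1s^2\varphi(zs)\,ds\ge\frac{z^2}{10}-\frac{z^4}{280}. \tag{9}
$$

Consider first a sequence of fully polarized states. Then $k_\uparrow=k_F$ and $\omega r^2/4=\eta z^2/10$, and Eqs. (8) and (9) give

$$
\frac{z^2}{10}(1-\eta)-\frac{z^4}{280}\le\frac z{k_F}\sqrt{2\delta}.
$$

For $\eta<1$ we may choose $z^2=7(1-\eta)$, which makes the left side equal to $0.525(1-\eta)^2$. It follows that *for $r_s<r_*$ every fully polarized state lies above the ground state by an energy per electron*

$$
\delta\ge0.039\,\frac{k_F^2}{2}\left(1-\sqrt{r_s/r_*}\right)^3 . \tag{10}
$$

This covers polarized liquids, crystals, density waves, paired states and glasses alike. In particular, it holds in the narrow window $5.451\le r_s\le5.469$, where Bloch's calculation predicts a saturated ferromagnet.

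We next consider partial polarization, for any sequence with $\delta\to0$. Put $y=N_\downarrow/N_\uparrow=(1-\zeta)/(1+\zeta)$, so that $N/N_\uparrow=1+y$ and $k_\uparrow=k_F(1+y)^{-1/3}$. The minority electrons contribute at most $1.22N_\downarrow$ to $\sum n_\downarrow\varphi$. Multiplying Eq. (8) by $1+y$ and using Eq. (9), we obtain

$$
1.22\,y\ge\frac{z^2}{10}\Big[1-\eta(1+y)^{5/3}\Big]-\frac{z^4}{280}.
$$

If $y\le\frac12$, convexity gives $(1+y)^{5/3}\le1+2y$, and so

$$
y\ge\frac{z^2(1-\eta)/10-z^4/280}{1.22+\eta z^2/5},\qquad0<z^2\le7. \tag{11}
$$

The right side is always below $\frac12$, so Eq. (11) also holds when $y>\frac12$. We take $z^2=7(1-\eta)$ and use $\eta(1-\eta)\le\frac14$. The right side is then at least $(0.525/1.57)(1-\eta)^2$. Thus *for $r_s<r_*$ every ground state contains a finite fraction of minority spins:*

$$
\boxed{\;\frac{1-\zeta}{1+\zeta}\ge\frac13\left(1-\sqrt{r_s/r_*}\right)^2 .\;} \tag{12}
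$$

For $\frac12\le\eta<1$, the choice $z^2=14(1-\eta)$ is allowed and gives a slightly better result.

At higher density it is better to bound the minority electrons by their kinetic energy. Let $t_\uparrow^0=\frac12t_P(1+\zeta)^{5/3}$. From $\varphi(u)\le u^2/6$ and $t_\uparrow\ge t_\uparrow^0$,

$$
\frac1N\sum_{\mathbf k}n_\downarrow(\mathbf k)\varphi(kr)\le\frac{r^2}{3}t_\downarrow\le\frac{r^2}{3}\,(t-t_\uparrow^0).
$$

By Eq. (9), the corresponding majority sum is at least $r^2t_\uparrow^0/3-O(r^4)$. We insert both in Eq. (8), divide by $r^2/3$, and let $r\to0$ after $N\to\infty$. This gives $2t_\uparrow^0-t\le\frac34\omega$. With Eq. (2), *every ground state satisfies*

$$
(1+\zeta)^{5/3}\le1+0.68\,\sqrt{r_s}+0.4\,r_s . \tag{13}
$$

Representative values are given in Table I.

| $r_s$ | 0.1 | 0.5 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|---|
| Eq. (2) and Pauli principle | 0.27 | 0.60 | 0.84 | – | – | – | – |
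| Present bounds | 0.15 | 0.37 | 0.56 | 0.84 | 0.948 | 0.982 | 0.998 |

*Table I. Upper bounds on the ground-state polarization $\zeta$ in the thermodynamic limit, rounded upward. The second row uses Eq. (13) for $r_s\le2$, and Eq. (11) with $z^2=14(1-\eta)$ for $r_s\ge3$. A dash means that no restriction results.*

The same mechanism constrains a saturated ferromagnet at any density, including the range in which Ref. [4] places one. Suppose that $\Psi=\psi\,|\!\uparrow\cdots\uparrow\rangle$ is an exact ground state in a finite cell. Let $Q(\chi)=\langle\chi|H-E_0|\chi\rangle$ be the quadratic form on spatial functions, without symmetry restriction. Since $(H-E_0)\psi=0$,

$$
Q\big(e^{-i\mathbf R\cdot\mathbf p_1}\psi-\psi\big)=\big\langle V(\mathbf x_1+\mathbf R,\mathbf x_2,\ldots)-V(\mathbf x_1,\mathbf x_2,\ldots)\big\rangle_\psi .
$$

By Eq. (5), the directional average of the right side is at most $\omega^2r^2/2$. Coulomb eigenfunctions belong to the Sobolev space $H^2$, and $Q$ is continuous on $H^1$. We may therefore divide by $r^2$ and let $r\to0$, which gives

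$$
\frac13\sum_{a=1}^3Q(p_{1a}\psi)\le\frac{\omega^2}{2}. \tag{14}
$$

For real $\alpha$, consider the one-magnon states

$$
\Phi_{\mathbf q}=N^{-1/2}\sum_j\sigma_j^-\,e^{i\mathbf q\cdot\mathbf x_j}\,(1-\alpha\,\mathbf q\cdot\mathbf p_j)\,\Psi,\qquad\sigma^-=|\!\downarrow\rangle\langle\uparrow\!| .
$$

Terms with different $j$ are orthogonal in spin. With $\chi=(1-\alpha\,\mathbf q\cdot\mathbf p_1)\psi$, we therefore have

$$
0\le\langle\Phi_{\mathbf q}|H-E_0|\Phi_{\mathbf q}\rangle=\alpha^2Q(\mathbf q\cdot\mathbf p_1\psi)+\big\langle\chi\big|\,\mathbf q\cdot\mathbf p_1+q^2/2\,\big|\chi\big\rangle .
$$

We average over the six shortest wave vectors, of length $q=2\pi/L$. Terms odd in $\mathbf q$ cancel, and $\langle(\mathbf q\cdot\mathbf p_1)^2\rangle$ averages to $2q^2t/3$. By Eq. (14), the average is at most

$$
\frac{q^2}{2}\left[1-\frac83\,\alpha t+\alpha^2\Big(\omega^2+\frac23q^2t\Big)\right]. \tag{15}
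$$

This must be nonnegative for all $\alpha$, which requires $(4t/3)^2\le\omega^2+\frac23q^2t$. Hence *a fully polarized ground state obeys, at every density,*

$$
t\le\frac34\,r_s^{-3/2}+\frac{3\pi^2}{2L^2}. \tag{16}
$$

The first term is the zero-point kinetic energy of an Einstein oscillator. It equals the Pauli minimum $3k_F^2/10$ precisely at $r_s=r_*$, which explains the threshold.

Equation (15) also bounds the spin stiffness. If $\Psi$ has zero total momentum, then $\|\Phi_{\mathbf q}\|\ge1$. Let $Dq^2$ be the mean excitation energy of the six normalized states at $\alpha=4t/(3\omega^2)$. As $L\to\infty$,

$$
D\le\frac12\left[1-\Big(\frac{4t}{3\omega}\Big)^2\right]\le\frac12\left(1-\frac{r_*}{r_s}\right). \tag{17}
$$

Several ingredients of the argument have precedents. Spiral states were used by Herring [14] to study the stiffness of the Hartree–Fock ferromagnet, which becomes negative slightly beyond Bloch's point, at $r_s\approx5.485$. That calculation concerns a single determinant, whereas Eqs. (10) and (12) apply to arbitrary correlated states. Equation (14) is closely related to the third-moment sum rule for the spin response [15]. Mixing density and current operators is a known way to sharpen Feynman's bound in liquid helium [16], and single spin flips are a standard test of saturation in the Hubbard model [17]. The new step is to close these ideas on the momentum distribution alone, by means of Eq. (5), so that the Pauli principle can be applied.

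Hartree–Fock theory also provides a check of the constants. At small $r$, the term discarded in Eq. (5) is $(1/|\mathbf x|-1/r)_+$. Retaining it for a plane-wave determinant multiplies the cost (6) by $\zeta^2$, and stability then requires $t_\uparrow-t_\downarrow\le\frac34\omega\zeta$. As $\zeta\to0$ this becomes $r_s\ge\pi(9\pi/4)^{1/3}=6.03$, exactly the density at which the Hartree–Fock spin susceptibility diverges.

In conclusion, we have proved that the three-dimensional electron gas is not a saturated ferromagnet for any $r_s<5.469$. The threshold is $3.7$ times the one obtained by comparing known energy bounds, and it lies beyond Bloch's transition. We have also bounded the polarization throughout this range, and the kinetic energy and spin stiffness of a saturated phase at every density.

We have not proved that $\zeta=0$, nor decided the fate of the partially polarized liquid near $r_s=30$ or the location of freezing. For these questions the evidence remains numerical [6–8]. A proof that correlations raise the kinetic energy of the polarized gas by a factor $1+\kappa$ would, through Eq. (16), exclude fully polarized ground states up to $(1+\kappa)^2r_*$. The low-density limit will need a different idea, since the harmonic bcc crystal has $t\approx0.66\,r_s^{-3/2}$ [18] and satisfies that inequality.

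---

[1] F. Bloch, Z. Phys. **57**, 545 (1929).

[2] E. Wigner, Phys. Rev. **46**, 1002 (1934); Trans. Faraday Soc. **34**, 678 (1938).

[3] D. M. Ceperley and B. J. Alder, Phys. Rev. Lett. **45**, 566 (1980).

[4] G. Ortiz, M. Harris and P. Ballone, Phys. Rev. Lett. **82**, 5317 (1999); arXiv:cond-mat/9810126.

[5] F. H. Zong, C. Lin and D. M. Ceperley, Phys. Rev. E **66**, 036703 (2002).

[6] M. Holzmann and S. Moroni, Phys. Rev. Lett. **124**, 206404 (2020).

[7] S. Azadi and N. D. Drummond, Phys. Rev. B **105**, 245135 (2022).

[8] G. Pescia, S. Azadi, M. Geier, T. Zaklama, Y.-S. Li and L. Fu, arXiv:2612.26837 (2026).

[9] D. Gontier and M. Lewin, SIAM J. Math. Anal. **51**, 3388 (2019).

[10] G. M. Graf and J. P. Solovej, Rev. Math. Phys. **6**, 977 (1994).

[11] Y. Chen, Y. Ma and Z. Zhao, arXiv:2612.34140 (2026).

[12] E. H. Lieb and H. Narnhofer, J. Stat. Phys. **12**, 291 (1975).

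[13] For completeness, the argument of Ref. [12] in a periodic cell with $L>2r_s$ is as follows. Let $w$ be $v$ convolved twice with the normalized uniform ball of radius $r_s$, and put $c=4\pi r_s^2/(5\Omega)$. Then $w$ is positive definite, $w\le v+c$ by Eq. (5), and $w(0)=v_M+6/(5r_s)+c$. Hence $0\le\sum_{i,j}w(\mathbf x_i-\mathbf x_j)\le2V+6N/(5r_s)+N^2c=2V+9N/(5r_s)$. This bound enters our results only through Eq. (13).

[14] C. Herring, in *Magnetism*, Vol. IV, edited by G. T. Rado and H. Suhl (Academic Press, New York, 1966).

[15] B. Goodman and A. Sjölander, Phys. Rev. B **8**, 200 (1973); G. S. Atwal and N. W. Ashcroft, Phys. Rev. B **67**, 233104 (2003).

[16] J. Boronat, J. Casulleras, F. Dalfovo, S. Moroni and S. Stringari, Phys. Rev. B **52**, 1236 (1995).

[17] B. S. Shastry, H. R. Krishnamurthy and P. W. Anderson, Phys. Rev. B **41**, 2375 (1990).

[18] W. J. Carr, Jr., Phys. Rev. **122**, 1437 (1961).
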